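# On the multiplicity one property for Arthur packets of real unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Mœglin and Renard which describes the Arthur packets of good parity of $\mathrm U(p,q)$ by cohomological induction and shows that they are multiplicity free. Multiplicity one passes from regular to arbitrary parameters by one computation with the Casimir operator and transpositions of tensor factors. This computation gives irreducibility and inequivalence together. It uses neither the geometry of nilpotent orbits nor a vanishing criterion.

## 1. Introduction

The purpose of this article is to simplify the proof of the main theorem of [MR]. We first recall the setting. Let $G=\mathrm U(p,q)$ and $N=p+q$. An Arthur parameter of $G$ is determined by its restriction $\psi$ to $\mathbb C^\times\times \mathrm{SL}_2(\mathbb C)$, a representation of dimension $N$. Let $A(\psi)$ be the component group of the centralizer of the parameter. Endoscopic character identities attach to $\psi$ a unitary representation $\pi^A(\psi)$ of $G\times A(\psi)$ of finite length ([Mok], [KMSW], [MRb]). Its irreducible $G$-constituents form the Arthur packet. The packet has *multiplicity one* if each of them occurs once.

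Let $\chi_t(z)=(z/\bar z)^{t/2}$, and let $R[a]$ be the irreducible representation of $\mathrm{SL}_2(\mathbb C)$ of dimension $a$. The essential case is that of *good parity*:
$$\psi=\bigoplus_{i=1}^{\ell}\chi_{t_i}\boxtimes R[a_i],\qquad t_i+a_i\equiv N \pmod 2,\qquad t_1\ge\dots\ge t_\ell. \tag{1.1}$$
The group $A(\psi)$ is then a quotient of $\{\pm1\}^\ell$, which acts by signs on the summands. Let $\mathcal D$ be the set of families $d=(p_i,q_i)_{1\le i\le \ell}$ of non-negative integers with $p_i+q_i=a_i$ and $\sum p_i=p$. To each $d$ corresponds a module $\mathscr A_d(\psi)$, cohomologically induced from a character of $\prod_i\mathrm U(p_i,q_i)$ (§3.1). Put $a_{<i}=\sum_{m<i}a_m$, and let $\epsilon_d$ be the character of $\{\pm1\}^\ell$ whose value on the $i$-th generator is
$$(-1)^{p_ia_{<i}+q_i(a_{<i}+1)+a_i(a_i-1)/2}.$$
Transfer factors are normalized as in [MR, §4].

**Theorem 1.1** (Mœglin–Renard). *Let $\psi$ be of good parity. Each $\mathscr A_d(\psi)$ is irreducible or zero. The non-zero ones are pairwise non-isomorphic, and their characters $\epsilon_d$ factor through $A(\psi)$. Moreover*
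$$\pi^A(\psi)=\bigoplus_{d\in\mathcal D}\mathscr A_d(\psi)\boxtimes\epsilon_d. \tag{1.2}$$

The proof in [MR] has three stages. For regular infinitesimal character, the theorem comes from [AJ], [J] and [AMR]. Formula (1.2) is then carried to all $\psi$ by translation, following [MRc]. The difficulty lies in the third stage. The translation crosses walls, so it might break up an irreducible module or identify two different ones.

Mœglin and Renard exclude this by a method of Vogan [V], suggested to them by Trapa. They make the $\mathscr A_d(\psi)$ into modules over the ring of locally finite endomorphisms of a generalized Verma module, and they translate that ring as a bimodule. They then use the surjectivity of the enveloping algebra onto the ring. This rests on the birationality of a moment map and on the normality of nilpotent orbit closures in $\mathfrak{gl}_N$ [KP]. For the assertion about $\epsilon_d$ they use a vanishing criterion of Barbasch and Vogan [BV].

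We keep the first two stages and replace all the rest by Proposition 4.1. We change one $t_i$ at a time, and show directly that *every submodule of the translate is the translate of a submodule*. The proof is a computation in $X\otimes(\mathbb C^N)^{\otimes n}$ for a $\mathfrak{gl}_N$-module $X$. No result on the weakly fair range is needed. In particular the irreducibility of the $\mathscr A_d(\psi)$, due to Barbasch and Vogan (see [Mat], [Tr]), is reproved along the way.

A general parameter has the form $\psi=\rho\oplus\rho^*\oplus\psi_{bp}$, where $\psi_{bp}$ is its part of good parity (§2.1). Put $n=\dim\rho$, and let $\Pi_\rho$ be the representation of $\mathrm{GL}_n(\mathbb C)$ attached to $\rho$. Section 5 deduces the two other theorems of [MR] on unitary groups. There we follow the same route as [MR], including the use of an irreducibility theorem of Matumoto.

**Theorem 1.2.** *If $\min(p,q)<n$, then $\pi^A(\psi)=0$. Otherwise let $P$ be a parabolic subgroup with Levi factor $\mathrm{GL}_n(\mathbb C)\times\mathrm U(p-n,q-n)$. Then*
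$$\pi^A(\psi)=\bigoplus_d \mathrm{Ind}_P^G\big(\Pi_\rho\boxtimes\mathscr A_d(\psi_{bp})\big)\boxtimes\epsilon_d,$$
*and the non-zero induced representations in this sum are irreducible.*

**Theorem 1.3.** *Every Arthur packet of $\mathrm U(p,q)$ has multiplicity one.*

*Related work.* Moving the blocks one unit at a time is a device of Trapa [Tr, §3]. The operators of §3.2 are those by which Arakawa and Suzuki [AS] let the degenerate affine Hecke algebra act. For a block of size one, Proposition 4.1 is close to the irreducibility results of [GV] and [CR]. The scheme of the induction resembles Mœglin's use of Jacquet functors for $p$-adic groups [Mœ]. A precise comparison of the real and $p$-adic functors was recently given in [DHXZ]. An analogue of (1.2) for all real groups, as an identity of virtual characters, is proved in [AIMV].

## 2. $A$-parameters and their segments

### 2.1. Parity and the endoscopic identities

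For $t\in\mathbb Z$ and $v\in i\mathbb R$, put $\chi_{t,v}(z)=\chi_t(z)(z\bar z)^{v/2}$. Every $\psi$ is a sum of representations $\chi_{t,v}\boxtimes R[a]$. Such a summand has good parity if $v=0$ and $t+a\equiv N\pmod 2$, and bad parity otherwise. The summands of bad parity can be arranged as $\rho\oplus\rho^*$, where $*$ changes $v$ into $-v$. They contribute a connected group to the centralizer, so $A(\psi)=A(\psi_{bp})$.

The following definition is used only in §5.1 and in the appendix. Let $s$ be an element of the centralizer with $s^2=1$. Its two eigenspaces define an endoscopic group $H$, a product of two quasi-split unitary groups. We regard $H(\mathbb C)=\mathrm{GL}_{N_1}(\mathbb C)\times \mathrm{GL}_{N_2}(\mathbb C)$ as a subgroup of $\mathrm{GL}_N(\mathbb C)$, and write $\theta$ for its Galois involution. Parameters and infinitesimal characters of $H$ are always read through the embedding ${}^LH\to{}^LG$.

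A stable virtual character of $H$ has a transfer $\mathrm{Trans}$ to $G$. It also has a base change $\mathrm{BC}$, which is a $\theta$-twisted virtual character of $H(\mathbb C)$, and $\mathrm{BC}$ is injective. Let $\Pi_\psi$ be the irreducible representation of $H(\mathbb C)$ unitarily induced from the characters $\chi_{t,v}\circ\det$ of the groups $\mathrm{GL}_a(\mathbb C)$. Let $\widetilde\Pi_\psi$ be its twisted character in the Whittaker normalization. For each $s$ there is a stable virtual character $\Theta_\psi$ of $H$ with
$$\mathrm{BC}(\Theta_\psi)=\widetilde\Pi_\psi,\qquad \mathrm{Trans}(\Theta_\psi)=e(G)\,\pi^A(\psi)(s_\psi s). \tag{2.1}$$
Here $e(G)$ is the Kottwitz sign, $s_\psi=\psi(1,-1)$, and the characters of $A(\psi)$ are evaluated at $s_\psi s$. These identities characterize $\pi^A(\psi)$.

### 2.2. Elementary steps

A *segment* is a set $\{b,b+1,\dots,b+k-1\}$. For $\psi$ as in (1.1), let $\Delta_i$ be the segment with $a_i$ elements and mean $t_i/2$. The infinitesimal character $\nu(\psi)$ is the union of the $\Delta_i$, counted with multiplicity. We call $\psi$ *regular* if the $\Delta_i$ are disjoint.

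**Definition 2.1.** Let $\psi^-$ and $\psi$ both be of the form (1.1), with the same $a_m$. We say that $\psi^-\to\psi$ is an *elementary step* at the index $i$ if

- $t_i^-=t_i-2$, and $t_m^-=t_m$ for $m\ne i$;
- the segment $\Delta_i^-=\Delta_i-1$ meets no $\Delta_m$ with $m>i$.

For such a step,
$$\Delta_m\cap\Delta_i^-\neq\emptyset\ \Longrightarrow\ t_m\ge t_i. \tag{2.2}$$

Every $\psi$ of good parity is reached from a regular parameter by elementary steps. Indeed, for $m=\ell,\ell-1,\dots,2$ in this order, lower $\Delta_m$ by $(m-1)N$, one unit at a time. Then read the sequence backwards.

## 3. Cohomological induction and tensor products

### 3.1. The modules $\mathscr A_d(\psi)$

Let $V=\mathbb C^N$, $\mathfrak g=\mathfrak{gl}(V)$ and $K=\mathrm U(p)\times\mathrm U(q)$. For $d\in\mathcal D$, write $V=V_1\oplus\dots\oplus V_\ell$, where $V_i$ is a coordinate subspace of signature $(p_i,q_i)$. Let $\mathfrak q_d=\mathfrak l_d\oplus\mathfrak u_d$ be the stabilizer of the flag $V_1\subset V_1\oplus V_2\subset\cdots$. Its normalizer in $G$ is $L_d=\prod_i\mathrm U(p_i,q_i)$.

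For a finite-dimensional representation $W$ of $L_d$, put
$$M_d(W)=\mathrm{pro}_{\mathfrak q_d}^{\mathfrak g}\big(W\otimes\textstyle\bigwedge^{\rm top}\mathfrak u_d\big).$$
Let $\Gamma_d$ be the derived Zuckerman functor from $(\mathfrak g,L_d\cap K)$-modules to $(\mathfrak g,K)$-modules in degree $\dim(\mathfrak u_d\cap\mathfrak k)$. By definition,
$$\mathscr A_d(\psi)=\Gamma_dM_d\big(\Lambda_d(\psi)\big),\qquad \Lambda_d(\psi)=\boxtimes_i\ {\det}^{\frac{t_i+a_i-N}{2}+a_{<i}}.$$
(The arXiv version of [MR] prints $-a_{<i}$. The sign $+$ is the one that gives the infinitesimal character $\nu(\psi)$.)

We use the following formal properties [KV, Chapters V and VII], in which $F$ is an algebraic representation of $\mathrm{GL}(V)$.

1. If $W$ is irreducible with highest weight $\lambda$, then $M_d(W)$ has infinitesimal character $\lambda+\delta$, where $\delta$ is half the sum of the positive roots.
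2. The module $M_d(W)\otimes F$ has a filtration with quotients $M_d(W\otimes F')$, where $F'$ runs through the irreducible $L_d$-constituents of $F$.
3. The functor $\Gamma_d$ commutes with tensoring by $F$ and with the action of the centre of the enveloping algebra.

### 3.2. Tensoring with powers of $V$

We view infinitesimal characters as multisets of $N$ numbers, and add and subtract multisets formally. Let $X$ be a $\mathfrak g$-module with infinitesimal character $\nu$, and let $S$ be a multiset of $n$ numbers. Write $S^+$ for $S$ with every element raised by $1$. Define
$$T_SX=\text{the primary component of }X\otimes V^{\otimes n}\text{ for the infinitesimal character }\nu-S+S^+.$$
This is zero if $\nu-S+S^+$ has a negative multiplicity. The functor $T_S$ is exact. Note that $S^+-S$ determines $S$.

The operator $\Omega=\sum_{a,b}E_{ab}\otimes E_{ba}$ acts on the tensor product of any two $\mathfrak g$-modules. It commutes with $\mathfrak g$ and with module maps in each factor. On $V\otimes V$ it exchanges the two factors. In terms of the Casimir element $C=\sum E_{ab}E_{ba}$,
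$$2\Omega=C_{X\otimes X'}-C_X\otimes 1-1\otimes C_{X'}. \tag{3.1}$$
The element $C$ acts on $V$ by $N$. Its value at an infinitesimal character $\nu$ is $\sum_{x\in\nu}x^2$ plus a constant.

On $X\otimes V^{\otimes n}$, let $\omega_r$ be $\Omega+\frac{N-1}2$ acting on $X$ and the $r$-th copy of $V$. Let $(m\ r)$ exchange the $m$-th and $r$-th copies. We identify $\bigwedge^nV$ with the antisymmetric tensors.

**Lemma 3.1.** *Let $z\in X\otimes\bigwedge^nV$ satisfy $\omega_rz=cz$ for all $r$. Then $z\in T_SX$ with $S=\{c-n+1,\dots,c\}$.*

*Proof.* The operator $J_r=\omega_r+\sum_{m<r}(m\ r)$ is $\Omega+\frac{N-1}2$ for the product $(X\otimes V^{\otimes (r-1)})\otimes V$. Decompose $X\otimes V^{\otimes n}$ by taking primary components after each tensoring with $V$. By Kostant's theorem [KV, Chapter VII], on each piece the $r$-th tensoring raises one entry $x_r$ of the infinitesimal character by $1$. By (3.1), the only eigenvalue of $J_r$ on this piece is
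$$\tfrac12\big((x_r+1)^2-x_r^2-N\big)+\tfrac{N-1}2=x_r.$$
Since $J_rz=(c-r+1)z$, the lemma follows. $\square$

## 4. The case of good parity

### 4.1. Submodules of a translate

**Proposition 4.1.** *Let $S=\{b,\dots,b+k-1\}$, and put $S_j=\{b,\dots,b+j-1\}$. Let $X$ be a $\mathfrak g$-module with an infinitesimal character, and let $Y=T_SX$. Assume that*

(a) *$Y$ has an infinitesimal character and is contained in $X\otimes\bigwedge^kV$;*

(b) *$T_{S_j}Y=0$ for $1\le j\le k$.*

*Then every submodule of $Y$ is $T_SX_0$ for some submodule $X_0$ of $X$.*

*Proof.* We may assume $Y\neq0$. The operators $\omega_r$ commute with $\mathfrak g$, so they preserve $Y$. They are conjugate under permutations, which act on $Y$ by signs, so they all agree on $Y$. Their sum is a scalar on $Y$, by (a) and (3.1) applied to $X\otimes\bigwedge^kV$. Hence each $\omega_r$ is a scalar on $Y$, and Lemma 3.1 identifies it:
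$$\omega_r=b+k-1\quad\text{on }Y. \tag{4.1}$$

Let $Y_0$ be a submodule of $Y$ and put $Z=Y/Y_0$. Let $\mathrm{pr}:X\otimes V^{\otimes k}\to Z$ be the primary projection onto $Y$ followed by the quotient map. We claim that
$$\mathrm{pr}\big((1\otimes f)Y_0\big)=0\qquad\text{for all } f\in\mathrm{End}(V^{\otimes k}). \tag{4.2}$$

The claim implies the proposition. Indeed, let $X_0$ be the image of the contraction $Y_0\otimes(V^{\otimes k})^*\to X$. It is a submodule, and $X_0\otimes V^{\otimes k}$ is the sum of the spaces $(1\otimes f)Y_0$. So $T_SX_0=Y\cap(X_0\otimes V^{\otimes k})$ contains $Y_0$ and is killed by $\mathrm{pr}$. It therefore equals $Y_0$.

We prove (4.2) for operators $f$ that act on only $j$ of the $k$ factors, by induction on $j$. The case $j=0$ is clear. Let $j\geq 1$. Permutations of the $k$ factors change $\mathrm{pr}$ and the elements of $Y_0$ only by signs, so we may take the factors to be $1,\dots,j$. Adjoin $j$ further copies of $V$, labelled $1',\dots,j'$, and put
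$$w=(1\ 1')\cdots(j\ j'),\qquad \Phi=(\mathrm{pr}\otimes1)\,w:\ Y_0\otimes V^{\otimes j}\longrightarrow Z\otimes V^{\otimes j}.$$
We have $w=\sum_\alpha f_\alpha\otimes f'_\alpha$ for two bases $(f_\alpha)$ and $(f'_\alpha)$ of $\mathrm{End}(V^{\otimes j})$. So what must be shown is that $\Phi=0$.

For $m\ne r$ in $[1,j]$ we have $(m'\ r')w=w(m\ r)$. Hence the image of $\Phi$ lies in $Z\otimes\bigwedge^jV$. Fix $r\le j$, and let $\omega^Z_{r'}$ be the corresponding operator on $Z\otimes V^{\otimes j}$. Since $\mathrm{pr}$ is a map of $\mathfrak g$-modules,
$$\omega^Z_{r'}\,\Phi=(\mathrm{pr}\otimes1)\Big(\omega_{r'}+\sum_{m=1}^k(m\ r')\Big)w.$$
There are three kinds of terms.

- We have $\omega_{r'}w=w\,\omega_r$. By (4.1), this term contributes $(b+k-1)\Phi$.
- For $m>j$ we have $(m\ r')w=w(m\ r)$. Each of these $k-j$ terms contributes $-\Phi$.
- For $m\le j$ we have $(m\ r')w=(m\ r)\,w_r\,(m'\ r')$. Here $w_r$ is $w$ with the factor $(r\ r')$ omitted, and the two outer factors are the identity if $m=r$. The operator $w_r$ involves only $j-1$ unprimed factors, so $(\mathrm{pr}\otimes 1)w_r$ kills $Y_0\otimes V^{\otimes j}$ by induction. These terms contribute $0$.

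Thus $\omega^Z_{r'}\Phi=(b+j-1)\Phi$ for all $r$. By Lemma 3.1, the image of $\Phi$ lies in $T_{S_j}Z$. This is a quotient of $T_{S_j}Y$, which is zero by (b). $\square$

### 4.2. The effect of an elementary step

Let $\psi^-\to\psi$ be an elementary step at $i$. Put $k=a_i$ and $S=\Delta_i^-$, and define $S_j$ as above.

**Lemma 4.2.** *For every $d\in\mathcal D$:*

(a) *$T_S\mathscr A_d(\psi^-)$ is isomorphic to $\mathscr A_d(\psi)$ and is contained in $\mathscr A_d(\psi^-)\otimes\bigwedge^kV$;*

(b) *$T_{S_j}\mathscr A_d(\psi)=0$ for $1\le j\le k$.*

*Proof.* By property 3 of §3.1, it suffices to prove both statements before applying $\Gamma_d$. The irreducible $L_d$-constituents $F_\mu$ of a tensor power of $V$ are indexed by families $\mu=(\mu_m)$ of Young diagrams, where $\mu_m$ has at most $a_m$ rows. Label the box in row $r$ and column $e$ of $\mu_m$ by $\max\Delta_m-r+e$. Let $S(\mu)$ be the multiset of all labels. By property 1, the module $M_d(\Lambda_d(\psi)\otimes F_\mu)$ has infinitesimal character
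$$\nu(\psi)-S(\mu)+S(\mu)^+,$$
because the contributions telescope along each row. If column $e$ of $\mu_m$ has height $h\ge1$, the mean of its labels is
$$\frac{t_m}2+\frac{a_m-h}2+(e-1). \tag{4.3}$$
This is at least $t_m/2$, with equality only for a first column of full height $a_m$.

(b) Suppose that $S(\mu)=S_j$. A non-empty $\mu_m$ carries the label $\max\Delta_m$, so $\Delta_m$ meets $S$, and $t_m\ge t_i$ by (2.2). By (4.3), the mean of $S(\mu)$ is at least $t_i/2$. But the mean of $S_j$ is at most $t_i/2-1$. So no quotient of the filtration in property 2 contributes to $T_{S_j}$.

(a) Form the labels with $\psi^-$ in place of $\psi$, and suppose that $S(\mu)=S$. The mean of $S$ is $t_i^-/2$. As before, a column of $\mu_m$ with $m\neq i$ has mean at least $t_i/2>t_i^-/2$. A column of $\mu_i$ has mean at least $t_i^-/2$. Hence $\mu$ consists of one full column in position $i$, that is, $F_\mu=\bigwedge^kV_i$. This constituent does have $S(\mu)=S$. It occurs once in $V^{\otimes k}$, and it lies in $\bigwedge^kV$. Finally, $\Lambda_d(\psi^-)\otimes\bigwedge^kV_i=\Lambda_d(\psi)$. $\square$

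### 4.3. Proof of Theorem 1.1

We use the two facts on Arthur packets from which [MR] also starts.

**(R) The regular case.** *If $\psi$ is regular, the $\mathscr A_d(\psi)$ are irreducible and pairwise non-isomorphic, and (1.2) holds.* See [VZ] for the modules. For the formula, see [AJ], [J], [AMR] and [MRa, Théorème 9.3].

**(T) Translation of packets.** *Let $\psi^-\to\psi$ be an elementary step at $i$, and let $k=a_i$. Let $T$ denote tensoring with $\bigwedge^kV$ followed by projection onto the infinitesimal character $\nu(\psi)$. Then $\pi^A(\psi)=T\pi^A(\psi^-)$ as virtual representations of $G\times\{\pm1\}^\ell$.*

Statement (T) is the one-step form of the translation theorem of [MRc], which [MR] quotes. Since that theorem is written for orthogonal and symplectic groups, we prove (T) in the appendix.

By (R) and §2.2, it suffices to pass from $\psi^-$ to $\psi$ in an elementary step. As $K$ is connected, submodules and isomorphisms of $(\mathfrak g,K)$-modules are the same as those of the underlying $\mathfrak g$-modules. Put
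$$X=\bigoplus_{d}\mathscr A_d(\psi^-).$$
By induction, its non-zero summands are irreducible and pairwise non-isomorphic. So every submodule of $X$ is a sum of some of these summands. By Lemma 4.2, Proposition 4.1 applies to $X$. Therefore every submodule of
$$T_SX=\bigoplus_d\mathscr A_d(\psi)$$
is also a sum of some of the summands. A proper non-zero submodule of one summand is not of this form. Neither is the graph of an isomorphism between two non-zero summands. Hence the $\mathscr A_d(\psi)$ are irreducible or zero, and the non-zero ones are pairwise non-isomorphic.

By (T) and Lemma 4.2(a), formula (1.2) for $\psi^-$ gives (1.2) for $\psi$, as virtual representations of $G\times\{\pm1\}^\ell$. Both sides are semisimple, so they are isomorphic. The group $\{\pm1\}^\ell$ acts on the left side through $A(\psi)$. So $\epsilon_d$ factors through $A(\psi)$ whenever $\mathscr A_d(\psi)\ne0$. $\square$

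**Remark 4.3.** Summands with equal $t_i$ may be taken in any order. Like the proof in [MR], this one does not decide which $\mathscr A_d(\psi)$ vanish. An algorithm for that is given in [Tr].

## 5. Passage to arbitrary parameters

### 5.1. Parabolic induction

The formula of Theorem 1.2 is obtained as in [MR, §5.1]. Every element of $A(\psi)=A(\psi_{bp})$ is represented by an $s$ that acts by signs on the summands of $\psi_{bp}$ and trivially on $\rho\oplus\rho^*$. The corresponding group $H$ has a Levi subgroup $\mathrm{GL}_n(\mathbb C)\times H_{bp}$, where $H_{bp}$ is the endoscopic group attached to $(\psi_{bp},s)$.

The representation $\Pi_\psi$ is induced from $\Pi_\rho\boxtimes\Pi_{\psi_{bp}}\boxtimes\Pi_{\rho^*}$ through a $\theta$-stable parabolic subgroup. Base change and the Whittaker normalization commute with this induction. Hence $\Theta_\psi$ is induced from $\Pi_\rho\boxtimes\Theta_{\psi_{bp}}$, with the convention of §2.1 on parameters of $H$.

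Ordinary transfer also commutes with induction, and it gives zero if the corresponding Levi subgroup does not exist in $G$. The Kottwitz sign does not change on passing to a Levi subgroup. So (2.1) and Fourier inversion on $A(\psi)$ give $\pi^A(\psi)=0$ if $\min(p,q)<n$, and otherwise
$$\pi^A(\psi)=\mathrm{Ind}_P^G\big(\Pi_\rho\boxtimes\pi^A(\psi_{bp})\big).$$
Theorem 1.1 now gives the formula of Theorem 1.2.

### 5.2. Irreducibility and inequivalence of the induced representations

We use Matumoto's theorem [Mat, 3.2.2] in the following form. *If all summands of $\rho$ have bad parity and $\tau=\mathscr A_d(\psi_{bp})$ is non-zero, then $\mathrm{Ind}_P^G(\Pi_\rho\boxtimes\tau)$ is irreducible.* This completes the proof of Theorem 1.2. For Theorem 1.3, it remains to see that the induced representation determines $\tau$.

By the Langlands classification and [KZ], the Grothendieck group of $G$ has a basis of modules induced from $\gamma_1\boxtimes\dots\boxtimes\gamma_r\boxtimes\pi_0$. Here $\pi_0$ is a discrete series or a non-zero limit of discrete series of $\mathrm U(p-r,q-r)$. The $\gamma_j$ are characters of $\mathbb C^\times$ other than the $\chi_t$ with $t\equiv N-1\pmod 2$. The data are unique up to permuting the $\gamma_j$ and replacing any $\gamma_j(z)$ by $\gamma_j(\bar z)^{-1}$. The same holds for $\mathrm U(p-n,q-n)$.

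Call $\gamma=z^x\bar z^{-y}$ *integral* if $x\in\frac{N-1}2+\mathbb Z$. This is equivalent to the same condition on $y$. In view of its infinitesimal character, the expansion of $\tau$ involves only integral characters. For the same reason, $\Pi_\rho$ is a combination of principal series involving only non-integral ones.

A basis element for $G$ determines its non-integral characters and its remaining data separately. The expansion of $\mathrm{Ind}_P^G(\Pi_\rho\boxtimes\tau)$ therefore has the form $\xi\otimes[\tau]$, where $\xi$ depends only on $\rho$. The induced module is non-zero, so $\xi\ne0$, and $\xi\otimes[\tau]$ determines $\tau$. Theorem 1.3 now follows from Theorem 1.1. $\square$

## Appendix. Translation of the packets

We prove (T) by the method of [MRc]. Fix $s\in\{\pm1\}^\ell$. The group $H$ and the element $s_\psi$ are the same for $\psi^-$ and $\psi$.

A principal series of $H(\mathbb C)$ is given by $N$ characters $z^x\bar z^{-y}$, which we write as pairs $(x,y)$. Its infinitesimal character records the $x$'s and the $y$'s. Define $T$ on $H$ as on $G$. On $H(\mathbb C)$, define $T$ by tensoring with $\bigwedge^kV\otimes(\bigwedge^kV)^\theta$, on which $\theta$ exchanges the factors, and keeping the components in which both the $x$'s and the $y$'s form $\nu(\psi)$. We use three standard facts.

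1. Both $\mathrm{Trans}$ and $\mathrm{BC}$ commute with $T$. See [MRc, §3], which treats arbitrary groups.
2. For a Langlands parameter $\phi$ of $H$, let $\Theta(\phi)$ be the sum of the corresponding standard modules. The $\Theta(\phi)$ form a basis of the stable virtual characters. Moreover $\mathrm{BC}\,\Theta(\phi)$ is the Whittaker-normalized twisted character of a standard module $I(\phi)$ of $H(\mathbb C)$, and $I(\phi)$ determines $\phi$. If $\phi$ is the parameter attached to $\psi$, then $\Pi_\psi$, with its action of $\theta$, is the Langlands quotient of $I(\phi)$ [Mok].
3. For real infinitesimal character, call $\sum(x-y)^2$ the *size* of a parameter, or of a representation with that parameter. It is proportional to the squared length of the Langlands exponent. In a standard module of $H$ or of $H(\mathbb C)$, the Langlands quotient occurs once and all other constituents have smaller size [BW, IV.4.13].

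The module $\Pi_{\psi^-}\otimes\bigwedge^kV\otimes(\bigwedge^kV)^\theta$ is filtered by induced modules indexed by two families of diagrams, one acting on the $x$'s and one on the $y$'s. By the proof of Lemma 4.2(a), just one of these modules survives the projection, and $T\Pi_{\psi^-}\simeq\Pi_\psi$. Therefore $T\widetilde\Pi_{\psi^-}=\sigma\widetilde\Pi_\psi$ for a sign $\sigma$, and so $T\Theta_{\psi^-}=\sigma\Theta_\psi$. By (2.1) and fact 1, it suffices to prove that $\sigma=1$.

Let $\phi^-$ and $\phi$ be the Langlands parameters attached to $\psi^-$ and $\psi$. They have the same size. The pairs of $I(\phi^-)$ are the $(x,t_m^--x)$ with $x\in\Delta_m^-$. Let $Q$ be the set of the $k$ pairs with $m=i$.

The module $TI(\phi^-)$ is filtered by principal series. Each is obtained by raising $x$ by $1$ on a set $A$ of $k$ pairs and raising $y$ by $1$ on a set $B$ of $k$ pairs. The $x$'s in $A$ and the $y$'s in $B$ must both run through $S=\Delta_i^-$. The size then changes by
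$$2\sum_A(x-y)+2\sum_B(y-x)+|A\,\triangle\, B|.$$
Since $S$ has mean $t_i^-/2$, condition (2.2) gives
$$\sum_A(x-y)=\sum_A(2x-t_m^-)=\sum_A(t_i^--t_m^-)\le-2|A\setminus Q|,$$
and likewise $\sum_B(y-x)\le -2|B\setminus Q|$. Also $|A\,\triangle\,B|\le2|A\setminus Q|+2|B\setminus Q|$. So the size strictly decreases unless $A=B=Q$, and that case gives $I(\phi)$.

Thus $\Pi_\psi$ occurs once in $TI(\phi^-)$, namely as the quotient $T\Pi_{\psi^-}$, and all other constituents have smaller size. Hence $\mathrm{BC}\,T\Theta(\phi^-)$ is $\sigma\widetilde\Pi_\psi$ plus twisted characters of smaller size. By facts 2 and 3,
$$T\Theta(\phi^-)=\sigma\,\Theta(\phi)+\sum_{\phi'}n_{\phi'}\Theta(\phi'),$$
where every $\phi'$ has smaller size than $\phi$. The $L$-packet of $\phi$ is non-empty because $H$ is quasi-split, and its members have multiplicity $\sigma$ on the right side. The left side is the character of a genuine representation. So $\sigma=1$. $\square$
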